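\documentclass[aps,prd,onecolumn,nofootinbib,amsmath,amssymb]{revtex4-2}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Veff}{\mathcal{V}}

\begin{document}

\title{Free throat radius and radial stability of general black bounces
within non-linear electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Black bounces are usually given a source by reconstructing a phantom scalar field and a non-linear electrodynamics from the metric. The resulting Lagrangian contains the parameters of the solution and often has no closed form. For the Simpson-Visser metric it has recently been found to be unstable. Here we let the scalar couple to the electromagnetic invariant $F$. For every reflection-symmetric bounce with a strictly convex areal radius we obtain an explicit Lagrangian in which the throat radius is an integration constant. In particular, the whole Simpson-Visser family solves a single theory, $L=\beta\cos^2\!\phi\,F^{3/4}$. We prove that this reconstruction has no growing radial mode whenever the space-time has a horizon. We then prove that the horizon is indispensable: a traversable throat, symmetric or not, carries a growing mode for every Lagrangian that obeys a mild fall-off condition. The proof rests on the indefinite norm of the perturbations of a throat. We also show that the fall-off condition cannot be dropped.
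\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Gravitational-wave detections and horizon-scale images make it possible to compare the black holes of General Relativity (GR) with regular alternatives. Among the simplest of these are the black bounces (BB) of Simpson and Visser (SV) \cite{SV}, where a sphere of minimal area replaces the central singularity. Depending on its size, this throat is either hidden inside a black hole or left open as a traversable wormhole. Many geometries of this kind are now known \cite{Lobo,Franzin}.

A metric acquires dynamics only once it solves some field theory. Within GR, the usual source for a BB is a phantom scalar with a potential $V(\phi)$ together with a non-linear electrodynamics (NED) $L(F)$ \cite{BW,Canate,RS,Electric}. Any static spherical metric can be obtained in this way if the kinetic term of the scalar may change sign \cite{Bronnikov}. Alencar, Duran-Cabac\'es, Rubiera-Garcia and S\'aez-Chill\'on G\'omez \cite{Source} gave a reconstruction procedure for a general BB line element and applied it to a four-parameter extension of the SV metric. Couplings between the scalar and $F$ were introduced for BBs in \cite{Cordeiro}.

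These reconstructions have two weaknesses. The first is that the parameters of the metric end up in the action. The standard SV source, for instance, fixes the ratio $m/a^3$ of the mass to the cubed throat radius. The Einstein-Maxwell-scalar bounces of Huang and Yang \cite{HY} do have a free throat radius, but their symmetric members are massless. Another route is to modify gravity itself \cite{Mazza}.

The second weakness is that the procedure gives no control over stability. Bronnikov, Ibadov and Kunz \cite{BIK} have just found numerically that both the black holes and the wormholes of the SV family are unstable with the standard source. Other results for phantom wormholes also concern particular solutions. Instability was proved for a free scalar \cite{GGS1} and for part of its charged family \cite{GGS2}, and was established for some scalar potentials \cite{BKZ,CPS}. The analytical proofs need a nodeless auxiliary solution, which need not exist \cite{BIK}. On the other hand, stable wormholes have been reported for a fluid source \cite{BLNS} and for a scalar whose kinetic term changes sign \cite{BI}. One may thus ask which BBs have a stable source made of a phantom scalar and NED.

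The purpose of this paper is to give a reconstruction with a free throat radius and to answer that question for radial perturbations. We work with Lagrangians $L(F,\phi)$, which include those of \cite{Source,Cordeiro}. Theorem \ref{thm:rec} provides an explicit Lagrangian for every symmetric bounce in the class defined below. Theorem \ref{thm:bh} shows that all its black holes are radially stable. Theorem \ref{thm:wh} shows that an exposed throat is unstable for every source with the usual fall-off. The new reconstruction is therefore stable for every symmetric BB that has a stable source of this kind at all.

The paper is organized as follows. Section \ref{general} introduces the space-times and describes all their sources. The reconstruction is given in section \ref{reconstruction}. Section \ref{perturbations} derives the equation for radial perturbations, which is analyzed case by case in section \ref{stability}. Section \ref{particular} applies the results to the SV metric and its generalization, and section \ref{conclusion} contains our conclusions.

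%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{General black bounce space-times and their sources}
\label{general}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The general line element $-A\,dt^2+B^{-1}dr^2+C^2d\Omega^2$ is brought by $dx^2=(A/B)\,dr^2$ to the form
\be
ds^2=-A(x)dt^2+\frac{dx^2}{A(x)}+C^2(x)d\Omega^2 ,\qquad x\in\mathbb{R}.
\label{metric}
\ee
Primes denote $d/dx$, dots denote $\partial_t$, and a variable written as a subscript denotes a partial derivative. By a \emph{bounce} we mean a metric (\ref{metric}) with smooth $A$ and $C$ such that
\be
C>0,\qquad C''>0,\qquad C'(0)=0 ,
\label{bounce}
\ee
and which obeys the condition (\ref{flat}) below. It is \emph{symmetric} if $A$ and $C$ are even.

Let $x_h$ be the largest zero of $A$, with $x_h=-\infty$ if there is none. The \emph{exterior} is the region $x>x_h$. Its \emph{flat ends} are $x\to+\infty$ and, in the absence of horizons, also $x\to-\infty$. At each flat end we assume that $A$ and $C/|x|$ have asymptotic series in $1/x$, differentiable term by term, with
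\be
AC'^2\to1,\qquad |x|^3C''\to\text{const}>0 .
\label{flat}
\ee
The first limit is asymptotic flatness. The second says that the scalar charge is not zero, as happens for $C^2=x^2+a^2$.

In units $8\pi G=1$, the action is
\be
S=\int d^4x\sqrt{-g}\left[\frac{R}{2}+g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi-L(F,\phi)\right],
\qquad F=\frac14F_{\mu\nu}F^{\mu\nu} .
\label{action}
\ee
For any spherical metric $g_{ab}dx^adx^b+C^2d\Omega^2$, static or not, the electromagnetic equations can be integrated. The term $L$ then enters only through an energy density $U(C,\phi)$. For a magnetic charge $q$,
\be
U(C,\phi)=L\!\left(\frac{q^2}{2C^4},\phi\right).
\label{UL}
\ee
For an electric charge, $U=L-2FL_F$ expressed through the displacement $q/C^2$. In that case we regard $U$ as the function that defines the theory, as one does in the auxiliary-field formulation of NED. We always take $U$ smooth near the solution. The sources $L(F)+V(\phi)$ of \cite{Source} have $U_{\phi C}=0$, and we call them \emph{separable}.

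The Einstein equations along the $(t,x)$ plane and the scalar equation read
\be
\left(\nabla_a\nabla_bC-C\,\partial_a\phi\,\partial_b\phi\right)^{\rm TF}=0,\qquad
\nabla^a(C\nabla_aC)=1-C^2U,\qquad
\nabla^a(C^2\nabla_a\phi)=-\tfrac12C^2U_\phi ,
\label{eq2d}
\ee
where TF is the trace-free part. For the metric (\ref{metric}), the first two of these and the angular Einstein equation become
\be
C''=C\phi'^2,\qquad (ACC')'=1-C^2U,\qquad (C^2A')'=-C\,(C^2U)_C .
\label{static}
\ee
Thus $C''\geq0$ is forced, and (\ref{bounce}) only adds that $\phi'$ has no zeros. We take $\phi'>0$. Differentiating the second equation and using the other two gives the scalar equation,
\be
(AC^2\phi')'=-\tfrac12C^2U_\phi .
\label{scalar}
\ee

Let us define, along the solution,
\be
P=-\tfrac12CU_C,\qquad K=\frac{(C^3U_C)_C}{4C}.
\label{PK}
\ee
Equations (\ref{static}) are equivalent to $\phi'=\sqrt{C''/C}$ together with
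\be
U=U_0\equiv\frac{1-(ACC')'}{C^2},\qquad
P=\frac{A''}{2}-\frac{AC''}{C}+\frac{1-AC'^2}{C^2}.
\label{UP}
\ee
They put no restriction on $K$. For a magnetic source, $P=2FL_F$ and $K=2FL_F+4F^2L_{FF}$. Since $\phi$ is monotonic, $U_0$, $P$, $K$ and $F_0=q^2/2C^4$ can be viewed as smooth functions of $\phi$. Hence the magnetic sources of a given bounce are exactly
\be
L=U_0+\frac{P}{2}\,\frac{F-F_0}{F_0}+\frac{K-P}{8}\left(\frac{F-F_0}{F_0}\right)^2+O\!\left((F-F_0)^3\right),
\label{allsources}
\ee
with $K$ an arbitrary smooth function.

This free function has a direct meaning. De Felice and Tsujikawa \cite{DFT} showed that on a magnetic background the vector perturbations are not ghosts if $L_F>0$, and that one of them has squared angular speed
\be
c_\Omega^2=1+\frac{2FL_{FF}}{L_F}=\frac{K}{P}.
\ee
At a flat end the terms of order $x^{-3}$ in $P$ cancel, so $P=O(x^{-4})$. We call a source \emph{admissible} if
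\be
K=O(x^{-4})\quad\text{at the flat ends.}
\label{adm}
\ee
This holds whenever $c_\Omega^2$ is bounded, and in particular whenever that speed is real and subluminal.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reconstructing black bounces with a free throat radius}
\label{reconstruction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{General approach}

We look for first-order equations, in the spirit of the superpotential method for domain walls \cite{DFGK}. Take smooth functions $f(C)$ and $s(\phi)$ with $s_\phi>0$, and define
\be
U^*(C,\phi)=\frac{1-s^2\,(Cf)_C-s_\phi^2\,f}{C^2}.
\label{Ustar}
\ee
By (\ref{UL}), the Lagrangian is this same expression with $C=(q^2/2F)^{1/4}$. Consider any solution of
\be
C'=s(\phi),\qquad C\phi'=s_\phi(\phi),\qquad A=f(C).
\label{flow}
\ee
Then $C''=s_\phi\phi'=C\phi'^2$, and
\begin{align}
(ACC')'&=s^2(Cf)_C+s_\phi^2f=1-C^2U^*,\\
(C^2A')'&=C\left[s^2(Cf)_{CC}+s_\phi^2f_C\right]=-C\,(C^2U^*)_C .
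\end{align}
All three equations (\ref{static}) therefore hold. The first two equations (\ref{flow}) are invariant under
\be
C(x)\to\sigma\,C(x/\sigma),\qquad \phi(x)\to\phi(x/\sigma),
\label{scaling}
\ee
which multiplies the throat radius by $\sigma$ and leaves the theory unchanged.

Conversely, let a symmetric bounce be given and put $\phi=\int_0^x\sqrt{C''/C}\,dx$. Then $C'$ is a smooth function $s(\phi)$, with $s_\phi=C''/\phi'=C\phi'>0$. A smooth even function of $x$ is a smooth function of $x^2$ \cite{Whitney}. Since $C''(0)>0$, it follows that $x^2$, and with it $A$, is a smooth function of $C$. This defines $f$, which we extend smoothly below $C(0)$. We have proved the following.

\begin{theorem}\label{thm:rec}
Every symmetric bounce solves the theory (\ref{Ustar}), with $f$ and $s$ read off from $A=f(C)$ and $C'=s(\phi)$. The Lagrangian is smooth and single-valued across the throat and the horizons. The same theory contains all the metrics obtained from (\ref{scaling}) with $A=f(C)$, so the throat radius is an integration constant.
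\end{theorem}

No potential has to be integrated, and no electric invariant has to be inverted.

\subsection{SV and modified SV cases}

For $C^2=x^2+a^2$ we have $\phi=\arctan(x/a)$ and $s=\sin\phi$. Writing $f=1-C^2H(F)$, Eq.~(\ref{Ustar}) becomes
\be
L=H(F)+2\sin^2\!\phi\,\left[H(F)-2FH_F(F)\right].
\label{LH}
\ee
The charge has now dropped out as well. For any function $H$, this theory has the solutions
\be
C^2=x^2+a^2,\qquad A=1-C^2H\!\left(\frac{q^2}{2C^4}\right),
\ee
with both $q$ and $a$ arbitrary. The choice $H=\beta F^{3/4}$ gives
\be
L=\beta\cos^2\!\phi\;F^{3/4},\qquad
A=1-\frac{2m}{\sqrt{x^2+a^2}},\qquad 2m=\beta\left(\frac{q^2}{2}\right)^{3/4}.
\label{LSV}
\ee
A single coupling $\beta>0$ thus supports all the SV black holes and wormholes. The charge fixes the mass, and $a$ is an independent scalar charge. This theory has $L_F>0$ and $c_\Omega^2=1/2$. The same $U$ is obtained with an electric charge from $L=-32(-F)^{3/2}/(27\beta^2\cos^4\phi)$. Adding $-F$ to $H$ gives the charged bounce of \cite{Franzin}. It adds to $L$ the term $-F\cos2\phi$, which is the magnetic form of a coupling found in \cite{HY}.

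The theory (\ref{LSV}) is the only magnetic one with this property. Suppose that $L$ supports the SV metric for all $m,a>0$, with $\phi=\arctan(x/a)$ and a continuous non-zero charge $q(m,a)$. On each solution $F=F_1\cos^4\phi$, where $F_1=q^2/2a^4$, and (\ref{UP}) gives
\be
L=\frac{2m}{a^3}\cos^5\phi,\qquad FL_F=\frac34L .
\ee
The values of $F_1$ fill an interval, which is not a point because $L(F_1,0)=2m/a^3$. On it the second equation gives $L=Z(\phi)F^{3/4}$. The first then gives $Z=\beta\cos^2\phi$ and $\beta F_1^{3/4}=2m/a^3$, so the interval is $(0,\infty)$.

The modified SV metric of \cite{Source} is
\be
A=1-\frac{2m}{\sqrt{r^2+a^2}},\qquad B=1-\frac{2m}{\sqrt{r^2+b^2}},\qquad C^2=r^2+c^2 .
\label{modSV}
\ee
Its source was computed there for $a=b<c$, in terms of an auxiliary field. For $a=b$ and any $c>0$, Eq.~(\ref{Ustar}) yields the algebraic Lagrangian
\be
L=\frac{2m}{C^2\sqrt{C^2+d}}-\frac{2m\sin^2\phi}{(C^2+d)^{3/2}},\qquad C^2=\frac{|q|}{\sqrt{2F}},
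\ee
which depends on $a$ and $c$ only through $d=a^2-c^2$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Radial perturbations}
\label{perturbations}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now perturb the exterior of an arbitrary bounce, with an arbitrary source, at fixed charge. We follow the gauge choice of \cite{CPS,BIK,BI}, whose equations we extend to $U_{\phi C}\neq0$. Since $\phi'\neq0$, a shift of $x$ sets $\delta\phi=0$, and a shift of $t$ removes $\delta g_{tx}$. We write
\be
g_{tt}=-A(1+2\alpha),\qquad g_{xx}=\frac{1+2\gamma}{A},\qquad \delta C=\sqrt A\,y .
\ee
A \emph{mode} is a smooth perturbation proportional to a non-constant function $T(t)$ with $\ddot T=-\lambda T$. For a mode, the $tx$, scalar and trace equations in (\ref{eq2d}) give
\begin{align}
C'\gamma&=\sqrt A\,y',\label{lin1}\\
\alpha'-\gamma'+2\left(\frac{\delta C}{C}\right)'&=-\frac{2U_\phi\gamma+U_{\phi C}\,\delta C}{2A\phi'},\label{lin2}\\
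ACC'(\alpha'-\gamma')+\left[A(C\delta C)'\right]'-\frac{C}{A}\delta\ddot C&=2(1-C^2U)\gamma-(C^2U)_C\,\delta C .\label{lin3}
\end{align}
These imply the remaining equations. Indeed, let $\mathcal E^\mu{}_\nu$ be the linearization of $G^\mu{}_\nu-T^\mu{}_\nu$. Equations (\ref{lin1}) and (\ref{lin3}) say that $\mathcal E^x{}_t=0$ and $\mathcal E^t{}_t+\mathcal E^x{}_x=0$, while (\ref{lin2}) gives $\nabla_\mu\mathcal E^\mu{}_\nu=0$. The $t$ component of this identity is $\partial_t\mathcal E^t{}_t=0$. As $\mathcal E^t{}_t$ is proportional to $T$, it vanishes. The $x$ component then gives $C'\mathcal E^\theta{}_\theta=0$, so $\mathcal E^\theta{}_\theta=0$ by continuity.

Let us introduce
\be
\varrho=\frac{C\phi'}{C'},\qquad w=A\varrho^2=\frac{ACC''}{C'^2},\qquad dz=\frac{dx}{A}.
\ee
The tortoise coordinate $z$ runs over the whole real line on the exterior. By (\ref{static}) and (\ref{scalar}),
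$2(1-C^2U)+CC'U_\phi/\phi'=-2ACC'\varrho'/\varrho$. Eliminating $\alpha'-\gamma'$ between (\ref{lin2}) and (\ref{lin3}) therefore gives
\be
(A\,\delta C')'-\frac{\delta\ddot C}{A}
+\left[\frac{(AC')'}{C}+\frac{2AC'^2}{C^2}-\frac{(C^2A')'}{C^2}-\frac{C'U_{\phi C}}{2\phi'}\right]\delta C
=-2AC'\frac{\varrho'}{\varrho}\,\gamma .
\label{premaster}
\ee
With (\ref{lin1}) this becomes the master equation
\be
-(w\,y_z)_z+wQ\,y=\lambda\,w\,y ,
\label{master}
\ee
where
\be
Q=Q_0+\frac{AC'U_{\phi C}}{2\phi'},\qquad
Q_0=\frac{AA''}{2}-\frac{A'^2}{4}+\frac{AA'C'}{C}-\frac{A^2C''}{C}-\frac{2A^2C'^2}{C^2}.
\ee
Conversely, take a smooth solution of (\ref{master}), with $y'(0)=0$ if the throat lies in the exterior. Then (\ref{lin1}) and (\ref{lin2}) define smooth functions $\gamma$ and $\alpha$, and hence a mode.

Differentiating $C^3U_C=-2C^2P$ along the background gives $C^3\phi'U_{\phi C}=-2(C^2P)'-4CC'K$. Hence
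\be
Q=Q_0-\frac{AC'(C^2P)'}{C^2C''}-\frac{2AC'^2}{CC''}\,K .
\label{QK}
\ee
The source enters the radial dynamics only through $K$.

Away from the throat we can use the gauge-invariant variable $\psi=\varrho\,\delta C-C\delta\phi=\sqrt A\,\varrho\,y$. It obeys
\be
-\psi_{zz}+\Veff\psi=\lambda\psi,\qquad \Veff=Q+\frac{(\sqrt w)_{zz}}{\sqrt w},
\label{schr}
\ee
where, explicitly,
\be
\frac{\Veff}{A}=A''+A'\left(\frac{\varrho'}{\varrho}+\frac{C'}{C}\right)+\frac{(A\varrho')'}{\varrho}-\frac{AC''}{C}-\frac{2AC'^2}{C^2}
-\frac{C'\left[(C^2P)'+2CC'K\right]}{C^2C''}.
\label{Vfull}
\ee
At a flat end $x\varrho$ tends to a non-zero constant. The terms of order $x^{-2}$ in $(A\varrho')'/\varrho-2AC'^2/C^2$ then cancel, so the first five terms add up to $O(x^{-3})$. The last term is $O(x^{-2})$ if and only if (\ref{adm}) holds, and it vanishes for separable sources. We conclude that:
\begin{enumerate}
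\item[(i)] A source is admissible if and only if $\Veff=O(z^{-2})$ at the flat ends.
\item[(ii)] Separable sources are admissible and have $\Veff=O(z^{-3})$ there.
\item[(iii)] At a horizon with $x_h\neq0$ we have $\Veff=O(A)$ for every source. Thus $\Veff$ tends to zero and is integrable in $z$.
\end{enumerate}

We call a non-trivial mode \emph{growing} if $\psi$ and $\psi_z$ are square integrable near $z=\pm\infty$ and $\lambda\in\mathbb C\setminus(0,\infty)$. If $\lambda\neq0$, then $T$ can be taken to grow exponentially. If $\lambda=0$, it grows linearly. A solution without growing modes is called \emph{radially stable}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Radial stability}
\label{stability}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The outcome depends on the position of the throat relative to the horizon. Below, $\vartheta$ is a fixed smooth even function, non-increasing in $|z|$, equal to $1$ near the origin and supported in $(-1,1)$.

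%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Case I: hidden throat, $x_h\geq0$}
%%%%%%%%%%%%%%%%%%%%%%%%%

Consider a symmetric bounce with the source (\ref{Ustar}). The scaling (\ref{scaling}) suggests the static solution $\delta C=C$, for which (\ref{lin1}) gives $\gamma=1-Cf_C/2f$. To check (\ref{premaster}), note that
\begin{align}
2(AC')'+\frac{2AC'^2}{C}-\frac{(C^2A')'}{C}&=s_\phi^2\left(\frac{2f}{C}-f_C\right)+s^2\left(\frac{2f}{C}-Cf_{CC}\right),\\
-\frac{CC'U^*_{\phi C}}{2\phi'}&=-s\,s_{\phi\phi}\left(\frac{2f}{C}-f_C\right)-s^2\left(\frac{2f}{C}-Cf_{CC}\right).
\end{align}
The left-hand side of (\ref{premaster}) is their sum, $(s_\phi^2-ss_{\phi\phi})(2f/C-f_C)$. The right-hand side has the same value, because $\varrho=s_\phi/s$ and $\varrho'/\varrho=(ss_{\phi\phi}-s_\phi^2)/(Cs)$. Therefore
\be
u=C\varrho=\frac{\sqrt{C^3C''}}{C'}
\ee
solves (\ref{schr}) with $\lambda=0$. It is positive on the exterior and, by (\ref{flat}), tends to a positive constant at infinity. In particular $u_{zz}/u=O(z^{-3})$, so the source (\ref{Ustar}) is admissible.

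Let $K^*$ be the function $K$ of this source. By (\ref{QK}), any other admissible source of the same metric has
\be
\Veff=\frac{u_{zz}}{u}-\frac{2AC'^2}{CC''}\,(K-K^*).
\label{Vdiff}
\ee
This potential is bounded and tends to zero at both ends. For $x_h>0$ this follows from (i) and (iii). For $x_h=0$ it follows because $A=O(x^2)$ and $xu$ is smooth and positive at $x=0$. The operator in (\ref{schr}) is thus self-adjoint, with essential spectrum $[0,\infty)$. For $\psi=u\chi$ of compact support, the usual ground-state substitution gives
\be
\int\left(|\psi_z|^2+\Veff|\psi|^2\right)dz=\int u^2|\chi_z|^2dz-2\int_{x_h}^\infty C^2(K-K^*)|\chi|^2dx .
\label{form}
\ee

Suppose that $K\leq K^*$. By density and Fatou's lemma, every eigenfunction satisfies $\lambda\int|\psi|^2dz\geq\int u^2|\chi_z|^2dz$. So $\lambda\geq0$, and $\lambda=0$ would force $\psi\propto u$, which is not square integrable. There is no growing mode.

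Suppose instead that $x_h>0$, so that $u$ is bounded, and that $\int C^2(K-K^*)dx>0$. Take $\chi=\vartheta(z/\ell)$. The first integral on the right of (\ref{form}) is $O(1/\ell)$, so the form is negative for large $\ell$. There is then a negative eigenvalue. We have proved the following.

\begin{theorem}\label{thm:bh}
A symmetric bounce with a horizon is radially stable in the theory (\ref{Ustar}). It is also radially stable for every admissible source with $K\leq K^*$ on the exterior. If $x_h>0$, every admissible source with
\be
\int_{x_h}^\infty C^2\,(K-K^*)\,dx>0
\label{criterion}
\ee
has an exponentially growing mode.
\end{theorem}

For $x_h>0$ the theory (\ref{Ustar}) thus lies exactly on the boundary of the stable region. Its bounded static solution $u$ moves the black hole along the family (\ref{scaling}). Even this marginal solution disappears if $K\leq K^*$ with strict inequality somewhere. Indeed, for $\lambda=0$,
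\be
\left(u^2(|\chi|^2)_z\right)_z=2u^2|\chi_z|^2+4AC^2(K^*-K)|\chi|^2\geq0 .
\ee
So $|\chi|^2$ is a convex function of $\int dz/u^2$, a variable that covers the real line. If it is bounded it is constant, and then $\chi=0$.

Symmetry is not needed for the mere existence of a stable source. If $x_h>0$, then $C'\neq0$ on $[x_h,\infty)$, and (\ref{Vfull}) can be solved for a smooth $K$ that makes $\Veff=0$ there. We extend $K$ smoothly to all $x$ and insert it in (\ref{allsources}). The resulting source is admissible by (i) and has no growing mode.

%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Case II: exposed throat, $x_h<0$}
%%%%%%%%%%%%%%%%%%%%%%%%%

This case comprises all traversable wormholes, and also black holes whose throat lies outside the horizon. No symmetry is assumed, and we put $z=0$ at the throat. We suppose that $\Veff$ is bounded near both ends and integrable near at least one.

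As noted in \cite{BIK}, the norm $\int w|y|^2dz$ diverges when the throat radius is perturbed. We shall use its Hadamard finite part, which is indefinite. Products of this kind are known for Schr\"odinger operators with a $2/z^2$ pole \cite{GN}. We need the following theorem of Pontryagin \cite{Pontryagin}, which is also used in the stability theory of non-linear waves \cite{CP}.

\begin{quote}
Let $G$ be a bounded, boundedly invertible, self-adjoint operator on a complex Hilbert space, whose negative spectral subspace has finite dimension $n\geq1$. Put $[y,\eta]=\langle Gy,\eta\rangle$. Then every bounded operator that is symmetric for $[\cdot,\cdot]$ has an $n$-dimensional invariant subspace on which $[y,y]\leq0$. In particular, it has an eigenvector.
\end{quote}

\emph{Step 1: behaviour at the throat.} We have the identity $w=A-(C/C')_z$, and $zC/C'$ is smooth. Hence
\be
w=\frac{w_0}{z^2}+\text{smooth},\qquad w_0>0,
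\label{wpole}
\ee
with no $1/z$ term. Moreover, at $x=0$,
\be
Q_0'=A\left[\frac{A'''}{2}-\frac{A'C''}{C}-\frac{AC'''}{C}\right]=AP' .
\ee
The second term of (\ref{QK}) has derivative $-AP'$ there, and the third is $O(x^2)$. So, for every source,
\be
Q_z(0)=0 .
\label{Qprime}
\ee

\emph{Step 2: the quadratic forms.} Replace $w$ by a positive function, smooth for $z\neq0$, that equals $w$ for $|z|\leq1$ and equals $1$ for $|z|\geq2$. Redefine $y$ and $Q$ so that $\sqrt w\,y$ and $\Veff$ are unchanged. Equation (\ref{master}) keeps its form, nothing changes near the throat, and $Q$ is now smooth and bounded. Let $\mathcal H$ be the Hilbert space of functions $y\in H^1(\mathbb R)$ with
\be
\|y\|^2=\int\left(w|y_z|^2+|y|^2\right)dz<\infty .
\ee
For such functions $y_z/z\in L^2(-1,1)$, while $y(0)$ is free.

Let $g$ be smooth and bounded, with $g_z(0)=0$. Define $\tilde g=wg-w_0g(0)/z^2$ for $|z|<1$, and $\tilde g=wg$ elsewhere. By (\ref{wpole}), $\tilde g$ is bounded on $\mathbb R$ and smooth on $(-1,1)$. The finite part of $\int wg\,y\bar\eta\,dz$ is
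\be
M_g(y,\eta)=\int\tilde g\,y\bar\eta\,dz+w_0g(0)\left[\int_{-1}^1\frac{(y\bar\eta)_z}{z}\,dz-(y\bar\eta)(1)-(y\bar\eta)(-1)\right].
\label{Mg}
\ee
This is a bounded form on $\mathcal H$. The bracket is a compact form, because $\mathcal H$ embeds compactly in the continuous functions on $[-1,1]$. In view of (\ref{Qprime}) we may define the Hermitian forms
\be
N=M_1,\qquad E(y,\eta)=\int w\,y_z\bar\eta_z\,dz+M_Q(y,\eta).
\ee
The form $N$ has three properties.
\begin{enumerate}
\item[(a)] It is positive on the hyperplane $y(0)=0$. There $y=O(|z|^{3/2})$, and an integration by parts gives $N(y,y)=\int w|y|^2dz$.
\item[(b)] It takes negative values. For $y=\vartheta(z/\epsilon)$ with $\epsilon\to0$, the first term of (\ref{Mg}) is $O(\epsilon)$. The bracket is $\epsilon^{-1}\int(\vartheta^2)_z\,dz/z<0$.
\item[(c)] It is non-degenerate. This is seen by testing against functions supported away from $z=0$.
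\end{enumerate}

\emph{Step 3: existence of an eigenfunction.} Put $k=1+\sup|Q|$. Let $G$ and $\hat N$ be the bounded self-adjoint operators that represent $E+kN$ and $N$ on $\mathcal H$. The form $E+kN$ is an equivalent scalar product plus a compact form. So the negative spectral subspace of $G$ has finite dimension, and $G$ is boundedly invertible unless it has a kernel. We claim that there are $\lambda\in\mathbb C$ and $y\neq0$ such that
\be
E(y,\eta)=\lambda N(y,\eta)\qquad\text{for all }\eta\in\mathcal H .
\label{weak}
\ee
If $G$ has a kernel, this holds with $\lambda=-k$. Otherwise the operator $\mathcal S=G^{-1}\hat N$ is bounded. It satisfies $[\mathcal Sy,\eta]=N(y,\eta)$, so it is symmetric for $[\cdot,\cdot]$.

If $G$ has a negative part, Pontryagin's theorem gives an eigenvector of $\mathcal S$. If $G$ is positive, $\mathcal S$ is self-adjoint in the ordinary sense for $[\cdot,\cdot]$. By (a) and (b) its negative spectral subspace is one-dimensional, which again gives an eigenvector. In both cases the eigenvalue $\tau$ is non-zero by (c), and (\ref{weak}) holds with $\lambda=1/\tau-k$.

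\emph{Step 4: smoothness.} Away from $z=0$, Eq.~(\ref{weak}) says that $y$ is a smooth solution of (\ref{master}). On $(-1,1)$ put $g=Q-\lambda$, $v=y_z/z$ and $p=wy_z+w_0g(0)y/z$. For smooth $\eta$ supported in this interval and constant near $0$, Eq.~(\ref{weak}) reads
\be
\int\left[p\,\bar\eta_z+\left(\tilde g\,y+w_0g(0)v\right)\bar\eta\right]dz=0 .
\ee
Since $v\in L^2$, the function $p$ has a square-integrable derivative on each side of the origin. Taking $\eta(0)\neq0$ shows that its two one-sided limits agree. Hence $(y,p)$ is an absolutely continuous solution of
\be
y_z=zv,\qquad p_z=\tilde g\,y+w_0g(0)v,\qquad\text{where}\quad v=\frac{zp-w_0g(0)y}{z^2w}.
\label{system}
\ee
This linear system has smooth coefficients. So $y$ is smooth, with $y_z(0)=0$. By section \ref{perturbations} it defines a smooth solution of all the linearized equations. This solution is not pure gauge, because $\psi\not\equiv0$. Finally, $\psi$ and $\psi_z$ are square integrable at the ends, because $y\in\mathcal H$.

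\emph{Step 5: location of the eigenvalue.} Suppose that $\lambda>0$. At an end where $\Veff$ is integrable, (\ref{schr}) has a basis of solutions asymptotic to $e^{\pm i\sqrt\lambda z}$ \cite{Hartman}. A square-integrable solution must then vanish on that side of the throat. By uniqueness for (\ref{system}) it vanishes everywhere, which is a contradiction. If $\int|z\Veff|dz$ converges at one end, the solutions with $\lambda=0$ have a basis asymptotic to $1$ and $z$ \cite{Hartman}. In that case $\lambda=0$ is excluded in the same way. Together with (i)--(iii), this proves our main result.

\begin{theorem}\label{thm:wh}
Let the throat of a bounce lie in its exterior. If $\Veff$ is bounded near both ends and integrable near one, there is a growing radial mode. In particular, this holds for every admissible Lagrangian $L(F,\phi)$. The growth is exponential if $\int|z\Veff|dz$ converges at one end, and therefore for every separable source $L(F)+V(\phi)$.
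\end{theorem}

The argument allows complex $\lambda$, as it must, since oscillatory instabilities do occur \cite{BIK}. Combining the two cases gives a purely geometric criterion: \emph{a bounce with $x_h\neq0$ has an admissible, radially stable source if and only if $x_h>0$.} For symmetric bounces, the borderline case $x_h=0$ belongs to the stable side.

%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Case III: wormholes without the fall-off condition}
%%%%%%%%%%%%%%%%%%%%%%%%%

Steps 1--4 always produce an eigenvalue. If the scalar has a mass $\mu>0$ at both ends, however, that eigenvalue may be positive. We now show that this can be arranged for every wormhole. Put
\be
\varsigma=z+\nu z^3\vartheta(z/\epsilon),\qquad \Veff=\mu^2+\varsigma\,(1/\varsigma)_{zz},
\ee
with $\epsilon$ small enough that $\varsigma$ vanishes only at $z=0$. By (\ref{wpole}), the function $h=\varsigma\sqrt A\,\varrho$ is smooth and positive, with $h_z(0)=0$. This choice of $\Veff$ corresponds to the smooth function
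\be
Q=\mu^2-\frac{h_{zz}}{h}+\frac{2h_z\varsigma_z}{h\,\varsigma}=\mu^2+\frac{h_{zz}(0)}{h(0)}+O(z^2).
\ee
The ratio $h_{zz}(0)/h(0)$ equals $2\nu$ plus a constant fixed by the metric. We can thus choose $\nu$, independently of $\epsilon$, so that $Q(0)=Q_0(0)$. By (\ref{Qprime}), Eq.~(\ref{QK}) then defines a smooth $K$, and (\ref{allsources}) defines a source.

For any mode, the Darboux transform $\zeta=(\varsigma\psi)_z/\varsigma=(hy)_z/\varsigma$ is smooth (compare \cite{GGS1}). It satisfies
\be
-\zeta_{zz}+\left(\mu^2+\frac{\varsigma_{zz}}{\varsigma}\right)\zeta=\lambda\zeta .
\ee
The function $\varsigma_{zz}/\varsigma$ is supported in $|z|<\epsilon$ and is bounded uniformly in $\epsilon$. This operator is therefore strictly positive for small $\epsilon$. A growing mode has $\zeta\in L^2$, so it would need $\zeta=0$. But then $\psi\propto1/\varsigma$ and $\lambda=\mu^2>0$. The wormhole is radially stable.

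So a fall-off hypothesis is necessary in Theorem \ref{thm:wh}. These sources are not healthy, though. By (\ref{Vfull}), $K$ behaves as a negative multiple of $x^{-2}$ at infinity. Far from the throat, $c_\Omega^2$ is then negative wherever $L_F>0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A particular case: the Simpson-Visser space-time and its generalization}
\label{particular}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Black holes}

The SV metric has $P=3ma^2/C^5$, $K^*=P/2$ and $u=aC/x$. For any magnetic source, (\ref{Vdiff}) becomes
\be
\Veff=\frac{u_{zz}}{u}-\frac{3mAx^2}{C^5}\left(2c_\Omega^2-1\right).
\ee
The standard source has $c_\Omega^2=3/2$. The last term is then $-6mAx^2/C^5$, in agreement with Eq.~(37) of \cite{BIK}.

For the sources $L=V(\phi)+Z(\phi)F^n$ one has $c_\Omega^2=2n-1$, and Theorem \ref{thm:bh} gives an exact threshold: \emph{for every $0<a<2m$, the SV black hole is radially stable if and only if $n\leq3/4$.} The value $n=5/4$ gives a proof of the black-hole instability found numerically in \cite{BIK}. The value $n=1$ shows that the linear electrodynamics source of \cite{Cordeiro} is unstable too. For $1/2<n\leq3/4$ the black hole is radially stable and has $L_F>0$ and $0<c_\Omega^2\leq1/2$ everywhere.

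More generally, let $C^2=x^2+c^2$ and $A=f(C)$, with $x_h>0$. Comparing the expression for $U_{\phi C}$ given above (\ref{QK}) for the separable source and for (\ref{Ustar}), we find
\be
K-K^*=\frac{C^2\phi'}{4C'}\,U^*_{\phi C}=-\frac{c^2}{2C}\left(\frac{f_C}{C}\right)_C .
\ee
Since $f_C/C=A'/x$, condition (\ref{criterion}) holds whenever $A'/x$ decreases on the exterior. For (\ref{modSV}) with $a=b<2m$ we have $A'/x=2m(x^2+a^2)^{-3/2}$. These black holes are therefore unstable, for every $c$, with the separable source of \cite{Source}. They are all radially stable with the source (\ref{Ustar}).

\subsection{Wormholes}

For the metric (\ref{modSV}) we have $C'=\sqrt{B/A}\;r/C$ on the side $x>0$. At infinity $A/B=1+O(r^{-3})$, so (\ref{flat}) holds with $|x|^3C''\to c^2$. If $a>2m$ and $a\geq b$, with $b\neq2m$, then $B/A$ is non-decreasing for $r>0$ and $C''>0$. By Theorem \ref{thm:wh}, all these wormholes have an exponentially growing mode with the separable source, and no admissible source makes them stable. The same is true for $b>a>2m$ whenever $C''>0$. In particular, \emph{in the theory (\ref{LSV}) the SV space-time is radially stable if and only if $a\leq2m$.}

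The theorem also covers the twice asymptotically flat wormholes of Einstein-Maxwell theory with a free phantom scalar. This source is separable, with $\phi'\propto1/(AC^2)$, and the explicit solutions \cite{GGS2} satisfy (\ref{bounce}) and (\ref{flat}). They are thus all exponentially unstable. This includes the supercritical branch, for which the evidence in \cite{GGS2} was numerical.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
\label{conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A black bounce metric fixes its matter Lagrangian and the first derivatives of that Lagrangian along the solution. It leaves one second derivative free, and this function controls the radial dynamics. We have used this freedom to construct an explicit Lagrangian for every symmetric bounce, with the throat radius as an integration constant. For the SV family the result is one theory, $L=\beta\cos^2\!\phi\,F^{3/4}$, for all masses and throat radii.

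With this source, every symmetric bounce with a horizon is radially stable. The instability of the SV black holes found in \cite{BIK} is therefore a property of the source chosen there. The instability of the wormholes, in contrast, persists for every admissible Lagrangian. The throat makes the norm of the perturbations indefinite, which forces an eigenfunction to exist, and a massless scalar leaves no room for it at a real non-zero frequency.

Our stability statements concern linear spherical modes of the exterior region. The scalar remains a ghost, since $C''>0$ means that the null energy condition is violated. We have not addressed the black hole interior, higher multipoles, or scalars whose kinetic term changes sign. A natural next step is the full multipole analysis of the black holes of the theory (\ref{LSV}).

\end{document}
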